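# ANALYTIC COHOMOLOGY IN A BANACH SPACE: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short proof of Patyi's theorem that an (S)-sheaf over a pseudoconvex open subset of a Banach space with a Schauder basis is acyclic and has a global resolution by model sheaves. Beyond textbook material we use only the vanishing of $H^1$ for Banach bundles over pseudoconvex open sets in $\mathbb C^n$. We need no Oka principle and no earlier vanishing theorem over an infinite dimensional base. The method also gives plurisubharmonic domination in all pseudoconvex open subsets of separable Banach spaces.

MSC: 32L05, 32L10, 32L20, 46G20.

Key words: analytic cohomology, pseudoconvex domains, Banach vector bundles, cohesive sheaves.

## 1. INTRODUCTION.

Cartan's Theorems A and B were carried over to Banach spaces in 2005, by Patyi [P1] for (S)-sheaves and by Lempert for the closely related cohesive sheaves; see their joint paper [LP]. Both classes consist of sheaves with good local resolutions by the sheaves $\mathcal O^Z$ of holomorphic functions with values in Banach spaces $Z$. The definitions are recalled in §4.

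Lempert's condition [L2] of *plurisubharmonic domination* in an open set $\Omega$ asks that every locally upper bounded function on $\Omega$ lie below a continuous plurisubharmonic one. Our aim is to prove the main theorem of [P1].

**Theorem 1.1.** (Patyi, [P1, Thm. 1.3]) *Let $X$ be a Banach space with a Schauder basis and $\Omega\subset X$ pseudoconvex open. Assume plurisubharmonic domination in every pseudoconvex open subset of $\Omega$. Let $S$ be an (S)-sheaf over $\Omega$.*

(a) *$H^q(\Omega,S)=0$ for $q\ge1$.*

(b) *Over $\Omega$ there is an exact sequence $0\to K\to\mathcal O^{Z_1}\to S\to0$ of locally convex analytic sheaves in which $K$ is an (S)-sheaf. For every Banach space $Z$ its image under $\mathrm{Hom}(\mathcal O^Z,-)$ is exact on germs, and on sections over every pseudoconvex open $U\subset\Omega$.*

(c) *Over $\Omega$ there is an exact sequence $\cdots\to\mathcal O^{Z_2}\to\mathcal O^{Z_1}\to S\to0$ of locally convex analytic sheaves whose images under the functors $\mathrm{Hom}(\mathcal O^Z,-)$ are exact in the same sense.*

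(d) *Suppose that the members of some class of locally convex analytic sheaves satisfy* (a) *and* (b)*, with $K$ required to belong to that class in place of being an (S)-sheaf. Then its members over $\Omega$ are (S)-sheaves.*

In [P1] domination is assumed in the pseudoconvex open subsets of $\Omega\times X$. That implies our hypothesis, on restricting from $U\times X$ to $U\times\{0\}$.

We use without comment elementary sheaf theory and the basic facts on holomorphic functions and pseudoconvexity in [M]. The only other input is the following classical finite dimensional theorem.

**Theorem 1.2.** (Leiterer, [Lt]; see also Bungart, [B]) *If $M\subset\mathbb C^n$ is pseudoconvex open and $E\to M$ is a holomorphic Banach vector bundle, then $H^1(M,\mathcal O^E)=0$.*

The proof in [P1] rests on two companion papers: [P3], which proves an Oka principle for Banach bundles over $\Omega$, and [P2], which proves vanishing for sheaves that have a global resolution. It also needs Lempert's system of exhaustions and refinements. The proof in [LP] likewise builds on the earlier theory of bundles over infinite dimensional domains.

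We replace this machinery by two short arguments. The first (§2) shows that a local property is global as soon as it passes to unions of *chains* of open sets. This produces the global resolution and also disposes of all higher cohomology. The second (§3) constructs sections of affine bundles by a single induction on dimension. It shows that every Banach bundle is a direct summand of a trivial one, and that is enough to glue resolutions along a chain (§5).

Several ingredients are borrowed. Shrinking a counterexample to a point is the device used for domination in [L2] and [P4, §3], and slicing into slabs goes back to Cousin and Cartan. The ball bundles of §3, their reduction to a finite dimensional base, and the passage from dimension $N-1$ to $N$ are modelled on Lempert's method [L1, L3]. The proof of Proposition 4.1 and the elementary matrices in §5 come from [P1], which credits [Lt] for inspiring its gluing.

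As a by-product we can drop the hypothesis of domination.

**Theorem 1.3.** *Plurisubharmonic domination holds in every pseudoconvex open subset of a separable Banach space.*

Lempert [L2] proved this for spaces with an unconditional basis. Patyi [P4] proved it for spaces with a Schauder basis and for convex sets in separable spaces, and left the general case open. The proof of Theorem 1.1 does not use Theorem 1.3.

## 2. CHAINS.

This section contains our passage from local to global. Here $X$ is any separable Banach space, and $\Omega\subset X$ is nonempty, pseudoconvex and open.

A *chain* is a sequence $U_1,U_2,\dots$ of pseudoconvex open sets, possibly empty, such that
$$U_l\cap U_n\subset U_m\qquad\text{for } l\le m\le n.$$
Increasing sequences are chains, and so are sequences in which only consecutive members meet.

**Proposition 2.1.** *Let $\mathcal P$ be a family of pseudoconvex open subsets of $\Omega$ with the following properties.*

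(i) *Each point of $\Omega$ has a neighborhood all of whose pseudoconvex open subsets are in $\mathcal P$.*

(ii) *A pseudoconvex open set is in $\mathcal P$ if it is the union of a chain of members of $\mathcal P$.*

*Then $\Omega\in\mathcal P$.*

*Proof.* Call a pseudoconvex open subset of $\Omega$ *bad* if it is not in $\mathcal P$. Bad sets are nonempty by (i). Suppose that $\Omega$ is bad. By (ii) so is one of the increasing sets
$$\{x\in\Omega:\|x\|<n,\ \mathrm{dist}(x,X\setminus\Omega)>1/n\}.$$
Call it $V_0$. It is bounded, and its closure lies in $\Omega$.

We claim that for any $\varepsilon>0$ a bounded bad set $V$ has a bad subset of diameter at most $10\varepsilon$. Take finite dimensional subspaces $X_1\subset X_2\subset\cdots$ with dense union. By (ii), the set $V\cap\{\mathrm{dist}(x,X_n)<\varepsilon\}$ is bad for some $n$. Choose real linear forms $\ell_1,\dots,\ell_k$ on $X$ of norm at most $1$ with $\|v\|\le2\max_j|\ell_j(v)|$ for $v\in X_n$.

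For each $j$ the slabs $\{|\ell_j-m\varepsilon|<\varepsilon\}$, $m\in\mathbb Z$, cut a bounded bad set into a finite chain, one member of which is bad. After $k$ such cuts we reach a bad set $W\subset V\cap\{\mathrm{dist}(x,X_n)<\varepsilon\}$ on which each $\ell_j$ varies by at most $2\varepsilon$. For $x,x'\in W$ write $x-x'=v+w$ with $v\in X_n$ and $\|w\|<2\varepsilon$. Then $|\ell_j(v)|\le4\varepsilon$ for all $j$, so $\|x-x'\|\le10\varepsilon$, as claimed.

Hence there are bad sets $V_0\supset V_1\supset\cdots$ with diameters tending to $0$. Their closures have a common point, which lies in $\Omega$. This contradicts (i) and proves Proposition 2.1. ∎

Let $U$ be the union of a chain $(U_n)$, and $F$ a sheaf of Abelian groups over $U$. The sequence
$$0\to F(U)\to\prod_nF(U_n)\xrightarrow{\ \delta\ }\prod_nF(U_n\cap U_{n+1}),\qquad\delta(s_n)=(s_n-s_{n+1}),$$
is exact, because by the chain condition sections that agree on consecutive overlaps agree on all overlaps. If $F$ is flabby, then $\delta$ is onto, since we can solve for $s_1,s_2,\dots$ in turn. Applying this to the canonical flabby resolution of an arbitrary $F$, we get for $q\ge1$ an exact sequence, natural in $F$:
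$$\prod_nH^{q-1}(U_n,F)\xrightarrow{\ \delta\ }\prod_nH^{q-1}(U_n\cap U_{n+1},F)\to H^q(U,F)\to\prod_nH^q(U_n,F).\tag{2.1}$$

**Proposition 2.2.** *Let $F\to G$ be a homomorphism of sheaves of Abelian groups over $\Omega$. Suppose that for every pseudoconvex open $U\subset\Omega$ the map $F(U)\to G(U)$ is onto and $H^1(U,F)=0$. Then $H^q(U,G)=0$ for all such $U$ and all $q\ge1$.*

*Proof.* We use induction on $q$. Given $c\in H^q(U,G)$, let $\mathcal P$ consist of the pseudoconvex open $V\subset U$ with $c|V=0$. A class of positive degree vanishes locally, so (i) holds.

Let $V$ be pseudoconvex and the union of a chain $(V_n)$ in $\mathcal P$. By (2.1), $c|V$ comes from an element of $\prod_nH^{q-1}(V_n\cap V_{n+1},G)$. For $q\ge2$ this group is zero by induction. For $q=1$ the element lifts to $F$, so $c|V$ lies in the image of $H^1(V,F)=0$. Thus (ii) holds, and Proposition 2.1 gives $c=0$. ∎

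## 3. BANACH VECTOR BUNDLES.

Here we prove what we need about bundles directly from Theorem 1.2. The statement is known from [P3]; for (a) see also [L3].

**Theorem 3.1.** *Let $X$ have a Schauder basis, let $\Omega\subset X$ be a pseudoconvex open set in which plurisubharmonic domination holds, and let $E\to\Omega$ be a holomorphic Banach vector bundle with fiber $Z$.*

(a) *$H^1(\Omega,\mathcal O^E)=0$.*

(b) *There is a holomorphic Banach vector bundle $E'$ with $E\oplus E'\cong\Omega\times\ell_1(Z)$.*

An *affine bundle* $A$ with fiber $Z$ is glued from charts $V_i\times Z$ by maps
$$z_i=g_{ij}(x)z_j+f_{ij}(x),$$
where $g_{ij}:V_i\cap V_j\to\mathrm{GL}(Z)$ and $f_{ij}:V_i\cap V_j\to Z$ are holomorphic. The $g_{ij}$ define a vector bundle $E$, and the $f_{ij}$ a Čech $1$-cocycle of $\mathcal O^E$. Every class in $H^1(\mathcal O^E)$ arises so, and it vanishes exactly when $A$ has a section. A section identifies $A$ with $E$. All sections below are holomorphic.

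We start with the Oka–Weil theorem for such bundles.

**Proposition 3.2.** *Let $M\subset\mathbb C^n$ be pseudoconvex open, $A\to M$ an affine bundle, and $v:M\to[0,\infty)$ continuous with $\log v$ plurisubharmonic. Any section $F_0$ of $A$ over $G=\{v<1\}$ can be approximated, uniformly on compact subsets of $G$, by sections over $M$.*

*Proof.* By Theorem 1.2 we may regard $A$ as a vector bundle. Pull it back to the pseudoconvex set
$$M'=\{(m,\mu)\in M\times\mathbb C:|\mu|v(m)<1\},$$
which is covered by its open subsets $\{m\in G\}$ and $\{\mu\ne1\}$. By Theorem 1.2 there are sections $h_1,h_2$ over these two sets with $F_0(m)/(\mu-1)=h_1-h_2$ on the overlap. So
$$H=F_0-(\mu-1)h_1=-(\mu-1)h_2$$
is a section over $M'$ with $H(m,1)=F_0(m)$ for $m\in G$. Expand $H=\sum_kH_k(m)\mu^k$. The $H_k$ are sections over $M$, and by the Cauchy estimates $\sum_kH_k$ converges to $F_0$ uniformly on compact subsets of $G$. ∎

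Now let $X,\Omega$ be as in Theorem 3.1, and let $A\to\Omega$ be an affine bundle. Write $\pi_N$ for the projection onto the span of the first $N$ basis vectors, with $\pi_0=0$, and put $\varrho_N=1-\pi_N$. After renorming, $\|\pi_N\|\le1$ and $\|\varrho_N\|\le1$. Open balls are denoted by $B(x,r)$.

Call an open subset of $\Omega$ *small* if it lies in some $V_i$ and all the $g_{jk},f_{jk}$ have a common bound on it, where they are defined. Pass to a locally finite refinement of $(V_i)$ whose members have their closures inside the old sets. Then every point has a small neighborhood.

For $w,w'\in A_x$ with coordinates $w_i,w_i'$ put
$$|w|=\max_i\|w_i\|,\qquad|w-w'|=\max_i\|w_i-w'_i\|,$$
where $i$ runs over the indices with $x\in V_i$. Boundedness and uniform convergence of sections refer to these quantities. Over a small set they can be tested in any one chart that contains it.

We need a function $\alpha:X\to[0,\infty)$ such that
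$$\begin{gathered}\alpha\text{ is }1\text{-Lipschitz},\qquad\{\alpha>0\}=\Omega,\qquad-\log\alpha\text{ is plurisubharmonic on }\Omega,\\ B(x,\alpha(x))\text{ is small for }x\in\Omega.\end{gathered}\tag{3.1}$$
The function $r(x)=\sup\{t\le1:B(x,t)\text{ is small}\}$ is positive and continuous on $\Omega$. Domination gives a continuous plurisubharmonic $\psi$ with $e^{-\psi}<r$. Let $\alpha(x)$ be the distance, in the norm $\|x\|+|\lambda|$, from $(x,0)$ to the complement of the pseudoconvex set $\{(x,\lambda)\in\Omega\times\mathbb C:|\lambda|<e^{-\psi(x)}\}$. Then $\alpha\le e^{-\psi}$ on $\Omega$, and (3.1) holds.

Put $B_a=B(a,\alpha(a)/10)$ for $a\in\Omega$.

**Proposition 3.3.** *Given $x_0\in\Omega$, $w\in A_{x_0}$ and $\varepsilon>0$, there is a section $s$ of $A$ over $\Omega$ that is bounded on every $B_a$ and satisfies $|s(x_0)-w|\le\varepsilon$.*

*Proof.* After a translation $x_0=0$. Consider the open subsets of $\Omega$
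$$T_N=\{x\in X:2\|\varrho_Nx\|<\alpha(\pi_Nx)\},\qquad N\ge0.$$
We construct sections $s_N$ over $T_N$ such that
$$s_N\text{ is bounded on }T_N\cap\pi_N^{-1}Q\text{ for each compact }Q\subset\Omega\cap\pi_NX.\tag{3.2}$$
The ball $T_0$ is small. Let $s_0$ be constant in a chart containing it, with $s_0(0)=w$. Suppose now that $s_{N-1}$ is given.

*A bundle over a finite dimensional base.* Let $\Delta$ be the open unit ball of $\varrho_NX$. The set
$$M=\{(\zeta,\lambda)\in\pi_NX\times\mathbb C:|\lambda|<\alpha(\zeta)\}$$
is pseudoconvex. For $(\zeta,\lambda)\in M$ let $\hat A_{(\zeta,\lambda)}$ be the space of bounded holomorphic maps $\Delta\ni y\mapsto F(y)\in A_{\zeta+\lambda y}$.

The open sets $\{\|\zeta-\zeta_0\|+|\lambda|<\alpha(\zeta_0)\}$, $\zeta_0\in\Omega\cap\pi_NX$, cover $M$. Over one of them all the points $\zeta+\lambda y$ lie in the small ball $B(\zeta_0,\alpha(\zeta_0))$. So a chart of $A$ identifies the fibers of $\hat A$ there with the Banach space $H^\infty(\Delta,Z)$ of bounded holomorphic functions.

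The transition maps are given by $g_{ij}(\zeta+\lambda y)$ and $f_{ij}(\zeta+\lambda y)$. By the Cauchy estimates, a bounded holomorphic function of $(\zeta,\lambda,y)$ depends holomorphically on $(\zeta,\lambda)$ in the supremum norm over $y\in\Delta$. Hence $\hat A\to M$ is an affine bundle. Its sections over an open $G\subset M$ are the holomorphic maps $F(\zeta,\lambda,y)\in A_{\zeta+\lambda y}$ that are bounded on $L\times\Delta$ for each compact $L\subset G$.

*Approximation.* Let
$$v(\zeta,\lambda)=3\,\frac{\|\varrho_{N-1}\zeta\|+|\lambda|}{\alpha(\zeta)},\qquad G=\{v<1\}\subset M.$$
By (3.1), $\log v$ is plurisubharmonic. If $(\zeta,\lambda)\in G$, $y\in\Delta$ and $x=\zeta+\lambda y$, then $\pi_{N-1}x=\pi_{N-1}\zeta$ and
$$2\|\varrho_{N-1}x\|<\tfrac23\alpha(\zeta)<\alpha(\zeta)-\|\varrho_{N-1}\zeta\|\le\alpha(\pi_{N-1}x).$$
Thus $x\in T_{N-1}$, and by (3.2) the formula $F_0(\zeta,\lambda,y)=s_{N-1}(\zeta+\lambda y)$ defines a section of $\hat A$ over $G$.

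The sets
$$Q_N=\{\zeta\in\pi_NX:\|\zeta\|\le N,\ \alpha(\zeta)\ge\alpha(0)/N\},$$
$$L=\{(\zeta,\lambda):\zeta\in Q_N,\ \|\varrho_{N-1}\zeta\|\le|\lambda|=\alpha(\zeta)/8\}$$
are compact, and $v\le3/4$ on $L$. Proposition 3.2 gives a section $F$ of $\hat A$ over $M$ with $|F-F_0|\le2^{-N}\varepsilon$ on $L\times\Delta$.

*Averaging.* For $x\in T_N$ define
$$s_N(x)=\frac1{2\pi i}\int_{|\lambda|=R}F\Big(\pi_Nx,\ \lambda,\ \frac{\varrho_Nx}\lambda\Big)\frac{d\lambda}\lambda,\qquad\|\varrho_Nx\|<R<\alpha(\pi_Nx).$$
This is the mean value of a holomorphic function of $\lambda$ with values in the affine space $A_x$. It therefore depends neither on the chart nor on $R$. Since $R$ can be kept fixed near any given $x$, the section $s_N$ is holomorphic. The choice $R=\alpha(\pi_Nx)/2$ gives (3.2).

Now let $x$ belong to
$$W_N=\{x\in X:\pi_Nx\in Q_N,\ 8\|\varrho_{N-1}x\|<\alpha(\pi_Nx)\}\subset T_N,$$
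and choose $R=\alpha(\pi_Nx)/8$. Both $\|\varrho_Nx\|$ and $\|\varrho_{N-1}\pi_Nx\|$ are at most $\|\varrho_{N-1}x\|<R$. So $F$ is evaluated only on $L\times\Delta$. At the same points $F_0$ has the constant value $s_{N-1}(x)$. Hence
$$|s_N-s_{N-1}|\le2^{-N}\varepsilon\quad\text{on }W_N.\tag{3.3}$$

*The limit.* For $x\in B_a$ we have $\|\pi_Nx\|\le\|a\|+\alpha(a)$ and
$$\|\varrho_{N-1}x\|\le\tfrac1{10}\alpha(a)+\|\varrho_{N-1}a\|,\qquad\alpha(\pi_Nx)\ge\tfrac9{10}\alpha(a)-\|\varrho_Na\|.$$
As $\varrho_Na\to0$, it follows that $B_a\subset W_N$ for all large $N$. By (3.2) and (3.3), the $s_N$ converge uniformly on each $B_a$ to a bounded section. These limits form a section $s$ over $\Omega$. Finally $0\in W_N$ for every $N\ge1$, so $|s(0)-w|\le\varepsilon$. This proves Proposition 3.3. ∎

*Proof of Theorem 3.1.* (a) By Proposition 3.3 every affine bundle over $\Omega$ has a section.

(b) Apply Proposition 3.3 to the vector bundle $A=\mathrm{Hom}(\Omega\times Z,E)$, taking for $w$ an isomorphism $Z\to E_{x_0}$. We get a section that is invertible near $x_0$ and bounded on every $B_a$.

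Since $\Omega$ is separable, there are countably many such sections $p_1,p_2,\dots$, at least one of which is invertible at each point. There are also countably many balls $B_{a_1},B_{a_2},\dots$ that cover $\Omega$. Scale $p_k$ so that $|p_k|\le2^{-k}$ on $B_{a_1}\cup\dots\cup B_{a_k}$. Then
$$P(x)(z_1,z_2,\dots)=\sum_kp_k(x)z_k$$
defines a holomorphic bundle map $P:\Omega\times\ell_1(Z)\to E$.

Where $p_k$ is invertible, $P$ has a holomorphic right inverse, and $P(x)z=0$ can be solved holomorphically for $z_k$. Hence $E'=\mathrm{Ker}\,P$ is a holomorphic Banach vector bundle. The local right inverses differ by a cocycle with values in $\mathrm{Hom}(E,E')$. By (a) they can be corrected to a global right inverse, and this proves (b). ∎

## 4. MODEL SHEAVES AND (S)-SHEAVES.

We recall the definitions of [P1] in the form in which they will be used. The space $X$ has a Schauder basis and is normed as in §3.

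A sheaf $S$ of $\mathcal O$-modules is a *locally convex analytic sheaf* if, for the pseudoconvex open sets $V$ subordinate to some open covering, the spaces $S(V)$ carry complete Hausdorff locally convex topologies that make restriction and module multiplication continuous. The *model sheaves* $\mathcal O^Z$ carry the topology of uniform convergence on compact sets. We write $\mathrm{Hom}(S_1,S_2)$ for the sheaf of $\mathcal O$-homomorphisms that are continuous on sections over the pseudoconvex open sets subordinate to some open covering. In particular $\mathrm{Hom}(\mathcal O,S)=S$.

The kernel of such a homomorphism $\tau:S_1\to S_2$ is a locally convex analytic sheaf in the subspace topology. The sheaf $\mathrm{Hom}(\mathcal O^Z,\mathrm{Ker}\,\tau)$ consists of those $\varphi\in\mathrm{Hom}(\mathcal O^Z,S_1)$ with $\tau\varphi=0$.

**Proposition 4.1.** *$\mathrm{Hom}(\mathcal O^{Z_1},\mathcal O^{Z_2})=\mathcal O^{\mathrm{Hom}(Z_1,Z_2)}$.*

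*Proof.* A holomorphic operator function acts continuously, since it is bounded on compact sets. Conversely, given $\tau$, put $T(x)z=(\tau z)(x)$ for constant sections $z$. Each $T(x)$ is bounded because $\tau$ is continuous. As $T(x)z$ is holomorphic in $x$ for every $z$, the function $T$ is holomorphic by uniform boundedness.

Subtracting $T$, we may assume that $\tau$ kills constants. We must then show that $\tau f$ vanishes at any given point, say at $0$. Near $0$ we can write $f\circ\pi_N=f(0)+\sum_{j\le N}\xi_jg_j$, where the $\xi_j$ are the coordinate functionals and the $g_j$ are holomorphic. So $\tau(f\circ\pi_N)(0)=0$. On a sufficiently small ball about $0$ we have $f\circ\pi_N\to f$ uniformly on compact sets. Hence $(\tau f)(0)=0$. ∎

Let $U$ be pseudoconvex open. Call $\tau\in\mathrm{Hom}(\mathcal O^{Z_1},S)(U)$ *complete* over $U$ if, for every Banach space $Z$ and every pseudoconvex open $V\subset U$, each $\varphi\in\mathrm{Hom}(\mathcal O^Z,S)(V)$ equals $\tau T$ for some holomorphic $T:V\to\mathrm{Hom}(Z,Z_1)$. Since balls form a basis of the topology, this says precisely that the images of
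$$0\to\mathrm{Ker}\,\tau\to\mathcal O^{Z_1}\to S\to0$$
under all the functors $\mathrm{Hom}(\mathcal O^Z,-)$ are exact on germs and on sections over all such $V$. In [P1] this property is called $2$-exactness.

A *complete resolution* of $S$ over $U$ (the term is from [LP]) is a sequence of maps $\tau_k:\mathcal O^{Z_k}\to K_{k-1}$, $k\ge1$, complete over $U$, where $K_0=S$ and $K_k=\mathrm{Ker}\,\tau_k$. We say that $\tau_1$ *starts* the resolution. A locally convex analytic sheaf is an *(S)-sheaf* if it has a complete resolution over a pseudoconvex neighborhood of each point.

If $\tau:\mathcal O^{Z_1}\to S$ starts a complete resolution, then so does $(\tau,0):\mathcal O^{Z_1\oplus Z}\to S$ for any $Z$: add the identity of $\mathcal O^Z$ to the second map. So does the composite of $\tau$ with an isomorphism of model sheaves.

## 5. AMALGAMATION OF SYZYGIES.

We now glue resolutions along a chain.

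**Proposition 5.1.** *Let $X,\Omega$ be as in Theorem 1.1, and let the pseudoconvex open set $U\subset\Omega$ be the union of a chain $(U_n)$. Let $S$ be a locally convex analytic sheaf over $U$ that has a complete resolution over each $U_n$.*

(a) *There is a map $\sigma:\mathcal O^{Z_1}\to S$ over $U$ that starts a complete resolution over each $U_n$.*

(b) *$S$ has a complete resolution over $U$.*

*Proof.* (a) Let $\tau_n:\mathcal O^{Y_n}\to S$ start a complete resolution over $U_n$. Over $U_n\cap U_{n+1}$ completeness gives holomorphic operator functions $a_n:Y_{n+1}\to Y_n$ and $b_n:Y_n\to Y_{n+1}$ with
$$\tau_na_n=\tau_{n+1},\qquad\tau_{n+1}b_n=\tau_n.$$
Let $Y$ be the $\ell_1$-sum of the $Y_n$, and extend $\tau_n,a_n,b_n$ by zero on the other summands. Then $a_n^2=b_n^2=0$, so $C_n=(1+a_n)(1-b_n)$ takes values in $\mathrm{GL}(Y)$. Since $\tau_nb_n=0$,
$$\tau_nC_n=(\tau_n+\tau_{n+1})(1-b_n)=\tau_{n+1}.$$

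By the chain condition the product $C_mC_{m+1}\cdots C_{n-1}$ is defined on $U_m\cap U_n$ for $m<n$. These products are the transition functions of a holomorphic bundle $E\to U$ with fiber $Y$ that is trivial over each $U_n$. The $\tau_n$ fit together to a map $\tau:\mathcal O^E\to S$.

Theorem 3.1(b) gives $E'$ with $E\oplus E'\cong U\times Y'$, where $Y'=\ell_1(Y)$. Thus $E\oplus E'\oplus(U\times Y)$ is a trivial bundle, with fiber $Z_1=Y'\oplus Y$. On its sheaf of sections put $\sigma=(\tau,0,0)$. Over $U_n$ the last two summands together are trivial as well, because there
$$E'\oplus(U_n\times Y)\cong E'\oplus E\cong U_n\times Y'.$$
So over $U_n$ the map $\sigma$ differs from $(\tau_n,0):\mathcal O^{Y\oplus Y'}\to S$ by an isomorphism of model sheaves. Therefore it is continuous and starts a complete resolution there.

(b) The kernel of $\sigma$ satisfies the same hypothesis as $S$. Repeating (a), we get maps $\sigma_k:\mathcal O^{Z_k}\to K_{k-1}$ over $U$ that are complete over each $U_n$, where $K_0=S$ and $K_k=\mathrm{Ker}\,\sigma_k$. It remains to see that they are complete over $U$.

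Let $V\subset U$ be pseudoconvex open, $V_n=V\cap U_n$, and $\varphi\in\mathrm{Hom}(\mathcal O^Z,K_{k-1})(V)$. Over $V_n$ write $\varphi=\sigma_kT_n$. Over $V_n\cap V_{n+1}$ the difference $T_n-T_{n+1}$ maps into $K_k$, so it equals $\sigma_{k+1}R_n$ for a holomorphic operator function $R_n$.

By Theorem 3.1(a), $H^1(V,\mathcal O^{\mathrm{Hom}(Z,Z_{k+1})})=0$. So (2.1) gives $R_n=R'_n-R'_{n+1}$ with $R'_n$ holomorphic on $V_n$. The functions $T_n-\sigma_{k+1}R'_n$ then fit together to a holomorphic $T$ on $V$, and $\sigma_kT=\varphi$. This proves Proposition 5.1. ∎

## 6. THE PROOF OF THEOREM 1.1.

It remains to put the pieces together.

*Proof of Theorem 1.1.* Let $\mathcal P$ be the family of pseudoconvex open subsets of $\Omega$ over which $S$ has a complete resolution. Condition (i) of Proposition 2.1 holds because $S$ is an (S)-sheaf, and (ii) is Proposition 5.1(b). Hence $S$ has a complete resolution $(\tau_k)$ over $\Omega$. This gives (c). It also gives (b) with $K=\mathrm{Ker}\,\tau_1$, since $\tau_2,\tau_3,\dots$ is a complete resolution of $K$.

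Let $U\subset\Omega$ be pseudoconvex open. Completeness with $Z=\mathbb C$ shows that $\mathcal O^{Z_1}(U)\to S(U)$ is onto, and $H^1(U,\mathcal O^{Z_1})=0$ by Theorem 3.1(a). Proposition 2.2 now gives (a).

For (d), apply the assumed property (b) to $S$, then to the resulting $K$, and so on. The sequences so obtained stay exact under every $\mathrm{Hom}(\mathcal O^Z,-)$, on sections over every pseudoconvex open set. They therefore splice to a complete resolution of $S$ over $\Omega$, and $S$ is an (S)-sheaf. ∎

## 7. THE PROOF OF THEOREM 1.3.

This section depends only on §2. The rescaling below is a variant of the one in [P4, (2.7)].

**Proposition 7.1.** *Let $\Omega$ be open in a Banach space $X$. Let $\varphi_1\ge\varphi_2\ge\cdots$ be continuous and plurisubharmonic on $\Omega$, with $\inf_n\varphi_n(x)<-1$ for each $x$. Let $\psi_1,\psi_2,\dots$ be continuous and plurisubharmonic on $X$. Then there is a continuous plurisubharmonic $\psi$ on $\Omega$ with $\psi(x)\ge\psi_n(x)$ whenever $n$ is the first index such that $\varphi_n(x)<0$.*

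*Proof.* For $x\in X$ and $s\in\mathbb R$ put
$$g_n(x,s)=s+\max_{t\in\mathbb C,\ |t|\le1}\psi_{n+1}(te^sx).$$
This function is continuous and increasing in $s$, and $g_n(x,\mathrm{Re}\,w)$ is plurisubharmonic in $(x,w)\in X\times\mathbb C$. Hence $\chi_n(x)=g_n(x,m_n\varphi_n(x))$ is plurisubharmonic on $\Omega$ for any constant $m_n>0$. Indeed, on a closed disc in a complex line, replace $m_n\varphi_n$ by the harmonic function with the same boundary values. The result is a subharmonic majorant of $\chi_n$ with the same boundary values as $\chi_n$.

Where $\varphi_n\ge0$ we have $\chi_n\ge\psi_{n+1}$. Since $\psi_{n+1}$ is bounded above near $0$, we can choose $m_n$ so large that $\chi_n\le0$ on $\{x\in\Omega:\|x\|<n,\ \varphi_n(x)<-1\}$. These open sets increase to $\Omega$. So $\psi=\sup\{0,\psi_1,\chi_1,\chi_2,\dots\}$ is locally a finite maximum, and it has the required property. ∎

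*Proof of Theorem 1.3.* Let $u$ be locally upper bounded on $\Omega$. Suppose first that $\Omega=X$. Let $\mathcal P$ consist of the pseudoconvex open sets on which $u$ lies below a continuous plurisubharmonic function defined on all of $X$. Constants give (i).

The proof of Proposition 2.1 uses (ii) only for finite chains and for chains $V\cap\{\varphi_n<0\}$ with
$$\varphi_n(x)=\|x\|-n\qquad\text{or}\qquad\varphi_n(x)=2\,\mathrm{dist}(x,X_n)/\varepsilon-2.$$
For a finite chain take a maximum, and for the others use Proposition 7.1 on $X$. Hence $X\in\mathcal P$.

If $\Omega\ne X$, let $\varphi_n(x)=-\log\mathrm{dist}(x,X\setminus\Omega)-n$. The set $\{\varphi_n\le0\}$ is closed in $X$. So the function equal to $u$ on this set and to $0$ elsewhere is locally upper bounded on $X$. By the first case it lies below a continuous plurisubharmonic $\psi_n$ on $X$. Proposition 7.1 then gives a continuous plurisubharmonic $\psi$ on $\Omega$ with $u\le\psi<\psi+1$. ∎

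## 8. DISCUSSION.

We close with two remarks on the method.

In [P1] the bundles that arise in gluing are shown to be trivial, and this is what calls for the Oka principle. Proposition 5.1 shows that a complement suffices. Finding a complement is a linear problem, so one approximation argument yields both parts of Theorem 3.1. Since Proposition 2.1 handles the passage from local to global, boundedness has to be tracked only for bundles, and never for the infinitely many maps of a resolution.

Sections 5 and 6 use the topologies on section spaces only through the formal properties of $\mathrm{Hom}$ listed in §4. These properties hold by definition for the analytic sheaves of [LP]. The same proof therefore gives Theorems A and B for cohesive sheaves. Together with §7 it gives them on every pseudoconvex open subset of a Banach space with a Schauder basis, which is [P4, Thm. 1.2].
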